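\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}

\newtheorem{introthm}{Theorem}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

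\let\geq=\geqslant
\let\leq=\leqslant

\begin{document}

\title[Integral Hodge classes on products of elliptic curves]{Integral Hodge classes and abelian subvarieties on products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product of complex elliptic curves. The rational Hodge classes on $X$ are spanned by classes of abelian subvarieties. We prove that the integral form of this theorem is false. It stays false if one admits all classes that can be obtained from divisors on arbitrary abelian varieties by products, divided powers, pull-backs and push-forwards. These include all Hodge classes of dimension one and the Chern characters of all semi-homogeneous bundles. The defect is not bounded in terms of the dimension: in each sufficiently large dimension, and in the isogeny class of each elliptic curve without complex multiplication, it can have elements of any prescribed order.

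The examples are built from random points in a square, and the obstruction comes from the theorem of Ajtai, Koml\'os and Tusn\'ady on optimal matchings. We do not decide whether the new Hodge classes are algebraic.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $E_1,\ldots,E_n$ be complex elliptic curves, let $X$ be their product, and let $\Hdg(X) \subset H^*(X,\Z)$ be the ring of integral Hodge classes. By results of Tate \cite{Tate} and Imai \cite{Imai}, see also \cite{Gordon}, the algebra $\Hdg(X)\otimes\Q$ is generated by divisor classes. It follows that it is spanned by classes of abelian subvarieties.
\medskip

\noindent
{\bf The integral form of the theorem of Tate and Imai.} We ask how much of this survives with coefficients in $\Z$. Products of divisors are insufficient already for four factors; see Example~\ref{four-ex}. Abelian subvarieties form a better supply, because their classes are primitive, whereas an intersection of divisors may have many components. The basic question is whether they generate $\Hdg(X)$. A positive answer would prove the integral Hodge conjecture for all products of elliptic curves.

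There are further ways to divide a class without leaving integral cohomology, such as divided powers and the Fourier transform. To take all of them into account, let $A \mapsto \Lef(A) \subset \Hdg(A)$ be the smallest system of graded subrings, indexed by all complex abelian varieties, that contains the divisor classes and is stable under divided powers, pull-backs and push-forwards. We refer to its elements as \emph{integral Lefschetz classes}. They include the classes of abelian subvarieties and the Chern characters of semi-homogeneous bundles. For $X$ as above the group $\Hdg(X)/\Lef(X)$ is finite. Our main result (Thm.~\ref{main-thm} below) answers the question in the negative, even in this generous form.

\begin{introthm}\label{intro-main}
There is an integer $n_0$ with the following property. Let $n \geq n_0$, let $q \geq 2$ be an integer, and let $E$ be a complex elliptic curve without complex multiplication. Then there are cyclic isogenies $E \to E_i$, for $i=1,\ldots,n$, whose degrees are powers of $q$, such that for $X = E_1\times\cdots\times E_n$ there is a surjection
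$$
\Hdg(X)/\Lef(X) \twoheadrightarrow (\Z/q\Z)^{\rho}
\qquad\text{with}\quad \rho \geq 2^{\,n-13\sqrt n}\, .
$$
In particular, $\Hdg(X)$ is not generated by classes of abelian subvarieties.
\end{introthm}

The bound $n_0$ is independent of $q$. So the failure is not confined to small primes, and no nonzero integer depending only on $\dim(X)$ multiplies $\Hdg(X)$ into $\Lef(X)$.
\medskip

\noindent
{\bf Relation with the integral Hodge conjecture.} Beckmann and de Gaay Fortman \cite{BF} proved the integral Hodge conjecture for one-cycles on products of Jacobians, and hence on products of elliptic curves. They use the Fourier transform together with the divided powers for the Pontryagin product constructed by Moonen and Polishchuk in \cite{MP}. In the other direction, Engel, de Gaay Fortman and Schreieder \cite{EFS} showed that on a very general principally polarized abelian variety of dimension $g \geq 4$ the classes $\theta^k/k!$ with $2 \leq k \leq g-1$ are not algebraic. The Hodge classes in both results belong to $\Lef(A)$. Thm.~\ref{intro-main} produces integral classes outside $\Lef(A)$ that are nevertheless rational polynomials in divisors.

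We do not settle the integral Hodge conjecture for products of elliptic curves. What our theorem shows is that either this conjecture is false, or some product of elliptic curves contains a subvariety whose class cannot be obtained from divisors by the operations listed above.
\medskip

\noindent
{\bf Random points in a square.} The curves $E_i$ correspond to lattices $L_i$ in $V = H_1(E,\Q)$. We start from $N$ random points in the unit square and attach a lattice to each of them. The order of the horizontal coordinates governs the directions in which the lattices are stretched, and the order of the vertical coordinates governs by how much. Each $H^1(E_i,\Z)$ comes with a basis $y_i,z_i$. A subset $S \subset \{1,\ldots,N\}$ then gives a monomial $v_S$, in which we use $z_i$ for $i \in S$ and $y_i$ for the other indices.

The proof compares two estimates. The first concerns the representation $V^{\otimes N}$ of $\SL(V)$, most of which lies in irreducible summands of dimension $O(\sqrt N)$. As a consequence, once we add $O(\sqrt N)$ auxiliary curves, most of the $v_S$ pair nontrivially modulo $q$ with some Hodge class.

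The second estimate concerns integral Lefschetz classes. These are combinations of pure spinors, and pure spinors are described by linear subspaces. If such a class pairs nontrivially with $v_S$ modulo $q$, we deduce from the corresponding subspace that the points in $S$ can be transported to the remaining points at a total cost $O(\sqrt N)$. This rests on an inequality for subspaces of a vector space with two non-archimedean norms, Prop.~\ref{transport-prop}. By the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, however, the cost is of order $\sqrt{N\log N}$ for most $S$. The factor $\sqrt{\log N}$ separates the two kinds of classes.

\subsection{Notation}\label{notation}
Abelian varieties are defined over $\mathbb{C}$. We identify $H^*(A,\Z)$ with the exterior algebra on $H^1(A,\Z)$. If $x \in H^*(A,\Z)$ is homogeneous of positive even degree then $x^{[m]} := x^m/m!$ is again integral.

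We fix an elliptic curve $E$ without complex multiplication, and put $V := H_1(E,\Q)$. A lattice $L \subset V$ defines an elliptic curve $V_\R/L$ isogenous to $E$. The Hodge group of $E$ is $\SL(V)$. Thus, on a product of such curves, the Hodge classes are the $\SL(V)$-invariant classes; see \cite{Gordon}.

If $K$ is a field and $T$ is a subset of a finite set $\Sigma$, we regard $K^T$ as a subspace of $K^\Sigma$, and we write $x_T$ or $\pr_T(x)$ for the projection of $x \in K^\Sigma$ to $K^T$.

\section{Integral Lefschetz classes and pure spinors}

This section translates the problem into linear algebra. We show that integral Lefschetz classes are $p$-adic combinations of pure spinors. From this we derive Prop.~\ref{subspace-prop}, which is the only property of these classes that is used later. For the role of spinors in the cohomology of abelian varieties, see \cite{GLO}.
\bigskip

\begin{defi}\label{Lef-def}
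We denote by $A \mapsto \Lef(A)$ the smallest assignment of a graded subring of $\Hdg(A)$ to every abelian variety $A$ with the following properties.
\begin{enumerate}
\item[(a)] $\Lef(A)$ contains all divisor classes.
\item[(b)] If $x \in \Lef(A)$ is homogeneous of positive degree then $x^{[m]} \in \Lef(A)$ for all $m$.
\item[(c)] For every homomorphism $f\colon A \to B$ we have $f^*\Lef(B) \subset \Lef(A)$ and $f_*\Lef(A) \subset \Lef(B)$.
\end{enumerate}
\end{defi}

\begin{rem}\label{Lef-rem}
By (c), the class of an abelian subvariety lies in $\Lef(A)$, and $\Lef(A)$ is closed under Pontryagin products. The Chern character of the Poincar\'e bundle is an integral Lefschetz class, so the Fourier transform preserves such classes. Hence $\Lef(A)$ contains all Hodge classes of dimension one, and it is closed under divided powers for the Pontryagin product.

A semi-homogeneous vector bundle is an iterated extension of direct images of line bundles under isogenies \cite{Mukai}. Its Chern character therefore lies in $\Lef(A)$ as well.
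\end{rem}

\begin{ex}\label{four-ex}
Here is why one should not restrict to products of divisors. Let $p \geq 3$ be prime, let $L := H_1(E,\Z)$, and let $L_1,\ldots,L_4$ be distinct lattices that contain $L$ with index $p$. The maps $L/pL \to L_i/pL_i$ have rank one and distinct kernels. So for $i \neq k$ the Hodge classes in $L_i \otimes L_k$ are the multiples of the alternating generator in $L \otimes L$. Under Poincar\'e duality, the component in $L_1\otimes\cdots\otimes L_4$ of a product of two divisors thus lies in $L^{\otimes 4}$. The image of $L^{\otimes 4}$ in $\bigotimes_i L_i/pL_i$ is a line, whereas the Hodge classes in $\bigotimes_i L_i$ form a direct summand of rank two.
\end{ex}

\subsection{Pure spinors}\label{spinors}
Let $H$ be a finite dimensional vector space over a field of characteristic zero. The space $H \oplus H^\vee$ acts on $\bigwedge H^\vee$, with $H$ acting by contraction and $H^\vee$ by multiplication. A nonzero element $e \in \bigwedge H^\vee$ is called \emph{pure} if its annihilator $\Ann(e) \subset H\oplus H^\vee$ has dimension $\dim(H)$. By \cite{Chevalley}, Chap.~III, this holds if and only if $e$ can be written as
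\begin{equation}\label{pure-form}
e = \lambda\cdot \xi_1\wedge\cdots\wedge\xi_s\wedge\exp(\omega)\, ,
\end{equation}
with $\lambda$ a scalar, $s \geq 0$, $\xi_i \in H^\vee$ and $\omega \in \bigwedge^2 H^\vee$.

Formula \eqref{pure-form} shows that a product of pure elements is pure or zero. The same holds for the image of a pure element under the map of exterior algebras induced by a linear map. The duality $\bigwedge H^\vee \cong \bigwedge H$ given by an orientation exchanges contraction and multiplication, up to signs that depend only on the parity of the degree; hence it preserves purity. Consequently, pull-back and push-forward along homomorphisms of abelian varieties send pure cohomology classes to pure classes or to zero.

\begin{lem}\label{pure-lem}
Let $p$ be a prime, let $\OO$ be the ring of Witt vectors of $\ol{\mathbb{F}}_p$, and let $F$ be its fraction field. Then every element of $\Lef(A)$ is an $\OO$-linear combination of elements of $\Hdg(A)\otimes\OO$ that are pure in $H^*(A,F)$.
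\end{lem}

\begin{proof}
Let $\PP(A)$ be the $\OO$-span of the pure elements of $\Hdg(A)\otimes\OO$. By \ref{spinors} the $\PP(A)$ are subalgebras that are stable under pull-back and push-forward.

Let $e = \sum e_k$ be a pure element of $\Hdg(A)\otimes\OO$, with $e_k$ of degree $2k$. For $u \in \OO^\times$ the element $\sum u^k e_k$ is again pure, by \eqref{pure-form}. As the residue field is infinite, we can invert a Vandermonde matrix over $\OO$ to get $e_k \in \PP(A)$. So $\PP(A)$ is graded. It contains every divisor class $\theta$, because $\exp(\theta)$ is integral and pure.

Finally let $k>0$ and $m \geq 2$, and write $e$ as in \eqref{pure-form}. If $s>0$ then $e_k^{[m]} = 0$. If $s=0$ then $\lambda = e_0 \in \OO$ and
$$
e_k^{[m]} = \lambda^{m-1}\cdot \frac{(mk)!}{m!\,(k!)^m}\cdot e_{mk}\, ,
$$
where the fraction is an integer. Together with the rule $(x+y)^{[m]} = \sum x^{[i]}y^{[m-i]}$, this shows that $\PP(A)$ is closed under divided powers. Hence the rings $\PP(A)\cap\Hdg(A)$ have all properties in Def.~\ref{Lef-def}.
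\end{proof}

\begin{prop}\label{subspace-prop}
Let $L_1,\ldots,L_n \subset V$ be lattices, and let $X = \prod V_\R/L_i$. For each $i$ let $v_i,v_i'$ be a basis of $L_i^\vee$, and put $v := v_1\wedge\cdots\wedge v_n \in H^n(X,\Z)$. Suppose that $\int_X \alpha\wedge v$ is not divisible by $q$ for some $\alpha \in \Lef(X)$.

Then there is a prime $p$ dividing $q$ and, with $F$ as in Lemma~\ref{pure-lem}, an $n$-dimensional subspace $W \subset F^{\{1,\ldots,n\}\times\{1,2\}}$ such that every $x = (x_{i,\delta})$ in $V\otimes W \subset V_F^{2n}$ satisfies
\begin{equation}\label{quasi-isom}
\max_{i,\delta}\, \bigl|v_i'(x_{i,\delta})\bigr| \;\leq\; |q|^{-1}\cdot \max_{i,\delta}\, \bigl|v_i(x_{i,\delta})\bigr|\, .
\end{equation}
Here $|\cdot|$ is the $p$-adic absolute value of $F$, with any normalization.
\end{prop}

\begin{proof}
Choose $p$ such that $\int \alpha\wedge v \notin q\OO$. By Lemma~\ref{pure-lem} there is a pure $e \in \Hdg(X)\otimes\OO$ with $\int e\wedge v \notin q\OO$. Up to sign this integral is the coefficient $\lambda$ of the monomial $v' := v_1'\wedge\cdots\wedge v_n'$ in $e$. So $|\lambda| > |q|$.

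Put $H := H_1(X,\OO)$, and let $\partial_i,\partial_i'$ be the basis of $H$ dual to the $v_i,v_i'$. Write $H\oplus H^\vee = \mathfrak{b}\oplus\mathfrak{c}$, where $\mathfrak{b}$ is spanned by the $\partial_i$ and the $v_i'$, and $\mathfrak{c}$ is spanned by the $\partial_i'$ and the $v_i$. These two summands are isotropic and in duality, and $\mathfrak{b}$ annihilates $v'$. The map $\bigwedge\mathfrak{c} \to \bigwedge H^\vee$ given by $\gamma \mapsto \gamma\cdot v'$ is a bijection on monomials, up to signs. It is an isomorphism compatible with the action of $\mathfrak{b}\oplus\mathfrak{c}$, where on the source $\mathfrak{b}$ acts by contraction and $\mathfrak{c}$ by multiplication.

Under this isomorphism $e$ corresponds to a pure element of $\bigwedge\mathfrak{c}$ with constant term $\lambda$. By \eqref{pure-form} this element is $\lambda\exp(\omega)$, and $\lambda\omega$ has coefficients in $\OO$. Hence $\Ann(e)$ is the graph of a linear map $\mathfrak{b}_F \to \mathfrak{c}_F$ whose matrix entries have absolute value at most $|\lambda|^{-1} < |q|^{-1}$.

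The intersection forms on the $L_i$ give an $\SL(V)$-equivariant isomorphism $H_F^\vee \cong H_F$ that sends $v_i'$ to $\pm\partial_i$ and $v_i$ to $\pm\partial_i'$. Use it to identify $H_F\oplus H_F^\vee$ with $V_F^{2n}$. The coordinates of $x$ along $\mathfrak{b}$ then become the $\pm v_i(x_{i,\delta})$, and those along $\mathfrak{c}$ become the $\pm v_i'(x_{i,\delta})$. So \eqref{quasi-isom} holds on $\Ann(e)$. Since $e$ is invariant under $\SL(V)$, its annihilator is a subrepresentation of $V_F^{2n}$ of dimension $2n$. It therefore equals $V\otimes W$ with $\dim(W) = n$.
\end{proof}

\section{Subspaces of a vector space with two norms}

The subject of this section is an inequality of linear algebra, Prop.~\ref{transport-prop}. The following special case explains its shape. Arrange the coordinates of a vector space in columns and rows. Let $P$ be spanned by vectors $e_i+e_k$, where the pairs $\{i,k\}$ are disjoint and $k$ lies in a higher row than $i$. Suppose that at most $\ell$ pairs cross any vertical line. If a function increases along each column, then its sum over the upper ends is at least its sum over the lower ends, up to an error controlled by $\ell$ and the horizontal variation of the function. We extend this to arbitrary subspaces.
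\bigskip

\subsection{}\label{norms}
Let $K$ be a field with a non-archimedean absolute value, not necessarily discrete, and with an element $t$ such that $|t| = 1/2$. Let $R$ be the valuation ring, $\mathfrak{m}$ its maximal ideal, and $\kappa$ the residue field. Let $\Sigma = C_1\sqcup\cdots\sqcup C_N$ be a finite set, and let $r\colon \Sigma \to \{1,\ldots,N\}$ be a function. On $K^\Sigma$ we have the two norms
$$
\|x\|_0 := \max_i\, |x_i| \qquad\text{and}\qquad \|x\|_1 := \max_i\, 2^{r(i)}|x_i|\, .
$$
Put $\Sigma_j := C_1\cup\cdots\cup C_j$. We say that a subspace $P \subset K^\Sigma$ has \emph{width at most $\ell$} if
$$
\dim\bigl(\pr_{\Sigma_j}P\bigr) - \dim\bigl(P\cap K^{\Sigma_j}\bigr) \leq \ell \qquad\text{for all $j$.}
$$

\begin{prop}\label{transport-prop}
Let $P \subset K^\Sigma$ be a subspace of width at most $\ell$. Let $T_0,T_1 \subset \Sigma$ be subsets such that
\begin{equation}\label{norming}
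\|x\|_\nu = \|x_{T_\nu}\|_\nu \qquad\text{for all $x \in P$ and $\nu \in \{0,1\}$.}
\end{equation}
Let $\phi_1,\ldots,\phi_N\colon \{1,\ldots,N\} \to [0,1]$ be nondecreasing functions, and for $i \in C_j$ write $\phi(i) := \phi_j\bigl(r(i)\bigr)$. Then
$$
\sum_{i\in T_1}\phi(i) + \sum_{i\in T_0}\bigl(1-\phi(i)\bigr) \;\geq\; \dim(P) - 2\ell\cdot\sum_{j=1}^{N-1}\, \max_h\, \bigl|\phi_j(h)-\phi_{j+1}(h)\bigr|\, .
$$
\end{prop}

The spaces $D_j$ in the proof are the state spaces of the theory of time-varying linear systems; cf.\ \cite{DV}.

\begin{proof}
\emph{Step 1.} Consider a finite dimensional $K$-vector space $D$ with two lattices $\Lambda_0$ and $\Lambda_1$, that is, finitely generated $R$-submodules that span $D$. Put $\ol{D}{}^\nu := \Lambda_\nu/\mathfrak{m}\Lambda_\nu$. Subspaces inherit two lattices by intersection, and quotients by taking images. With these conventions $D \mapsto \ol{D}{}^\nu$ is exact, since finitely generated torsion-free $R$-modules are free. For $h \in \Z$ define
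\begin{align*}
\Phi^0_h(D) &:= \text{image of $\Lambda_0\cap \mathfrak{m}\,t^{-h}\Lambda_1$ in $\ol{D}{}^0$}\, ,\\
\Phi^1_h(D) &:= \text{image of $\Lambda_1\cap t^{h}\Lambda_0$ in $\ol{D}{}^1$}\, .
\end{align*}
These subspaces are functorial for linear maps that respect both lattices. The first increases with $h$ and the second decreases.

By elementary divisors, $\Lambda_0$ has a basis $(e_i)$ such that $(c_ie_i)$ is a basis of $\Lambda_1$ for suitable $c_i \in K^\times$. Then $\Phi^0_h(D)$ is spanned by the classes of the $e_i$ with $|c_i| > |t|^h$, and $\Phi^1_h(D)$ by the classes of the $c_ie_i$ with $|c_i| \leq |t|^h$. Hence
\begin{equation}\label{dim-sum}
\dim\Phi^0_h(D) + \dim\Phi^1_h(D) = \dim(D)\, .
\end{equation}

On $K^\Sigma$ we take the unit balls of the two norms, so that $c_i = t^{r(i)}$ and both reductions are identified with $\kappa^\Sigma$. Here $\Phi^0_h$ is spanned by the coordinates with $r(i)<h$, and $\Phi^1_h$ by those with $r(i) \geq h$. Assumption \eqref{norming} says that $\ol{P}{}^\nu \to \kappa^{T_\nu}$ is injective.
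\medskip

\noindent
\emph{Step 2.} For $0 \leq j \leq N$ let $P_j := \pr_{\Sigma_j}P$ and $B_j := P\cap K^{\Sigma_j}$. We give both the lattices that they inherit as subspaces of $K^\Sigma$. Note that $B_{j-1} \subset B_j \subset P_j$. Put
$$
D_j := P_j/B_j \qquad\text{and}\qquad Q_j := P_j/B_{j-1}\, .
$$
Then $\dim(D_j) \leq \ell$ and $D_0 = D_N = 0$. There are natural maps from $Q_j$ to $D_j$, to $D_{j-1}$ and to $K^{C_j}$, and they respect both lattices.

Fix $\nu$. Let $Z_j^\nu \subset \ol{P}{}_j^\nu$ be the subspace of vectors whose coordinates in $T_\nu$ vanish, and let $Y_j^\nu$ be its image in $\ol{D}{}_j^\nu$. As $\ol{B}{}_j^\nu \subset \ol{P}{}^\nu$, we have $Z_j^\nu\cap\ol{B}{}_j^\nu = 0$. So $Z_j^\nu$ maps isomorphically to $Y_j^\nu$. Now consider the map
\begin{equation}\label{column-map}
\ol{Q}{}_j^\nu \longrightarrow \bigl(\ol{D}{}_{j-1}^\nu/Y_{j-1}^\nu\bigr)\oplus\kappa^{T_\nu\cap C_j}\, .
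\end{equation}
An element of its kernel is represented by a vector $x \in \ol{P}{}_j^\nu$ that vanishes on $T_\nu\cap C_j$ and whose projection to $\kappa^{\Sigma_{j-1}}$ lies in $Z_{j-1}^\nu+\ol{B}{}_{j-1}^\nu$. After subtracting an element of $\ol{B}{}_{j-1}^\nu$ we have $x \in Z_j^\nu$. Therefore the map $\ol{Q}{}_j^\nu \to \ol{D}{}_j^\nu$ embeds the kernel of \eqref{column-map} into $Y_j^\nu$.

Define $\tau_j^\nu(h) := \dim\bigl(\Phi_h^\nu(D_j)\cap Y_j^\nu\bigr)$, and
$$
n_j^0(h) := \#\{i \in T_0\cap C_j \mid r(i)<h\}\, ,\qquad n_j^1(h) := \#\{i \in T_1\cap C_j \mid r(i)\geq h\}\, .
$$
Restrict \eqref{column-map} to $\Phi_h^\nu(Q_j)$, and bound its kernel and its image using functoriality. This gives
$$
\dim\Phi_h^\nu(Q_j) \;\leq\; \tau_j^\nu(h) + \bigl(\dim\Phi_h^\nu(D_{j-1})-\tau_{j-1}^\nu(h)\bigr) + n_j^\nu(h)\, .
$$
Put $\tau_j := \tau_j^0+\tau_j^1$. We add the inequalities for $\nu=0$ and $\nu=1$ and apply \eqref{dim-sum}. Since $\dim(Q_j)-\dim(D_{j-1}) = \dim(P_j)-\dim(P_{j-1})$, we find that for all $j$ and $h$
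\begin{equation}\label{column-ineq}
n_j^0(h)+n_j^1(h) \;\geq\; \dim(P_j)-\dim(P_{j-1}) - \tau_j(h)+\tau_{j-1}(h)\, .
\end{equation}

\noindent
\emph{Step 3.} Set $\phi_j(0) := 0$ and $\phi_j(N+1) := 1$. For each $j$ the numbers $\mu_j(h) := \phi_j(h)-\phi_j(h-1)$, with $1 \leq h \leq N+1$, are nonnegative and have sum $1$. Multiply \eqref{column-ineq} by $\mu_j(h)$ and sum over $j$ and $h$. On the left we obtain the left-hand side of the asserted inequality. As $\tau_0 = \tau_N = 0$, on the right we obtain $\dim(P)$ minus
$$
\sum_{j=1}^{N-1}\sum_{h=1}^{N+1}\bigl(\mu_j(h)-\mu_{j+1}(h)\bigr)\,\tau_j(h)
= \sum_{j=1}^{N-1}\sum_{h=1}^{N}\bigl(\phi_j(h)-\phi_{j+1}(h)\bigr)\bigl(\tau_j(h)-\tau_j(h+1)\bigr)\, .
$$
Both $\tau_j^0$ and $\tau_j^1$ are monotone functions of $h$ with values in $[0,\ell]$. Hence $\sum_h|\tau_j(h)-\tau_j(h+1)| \leq 2\ell$, and the proposition follows.
\end{proof}

\section{Configurations of points in a square}

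We now choose the configuration of points on which the examples are based. Its one relevant property, stated in Prop.~\ref{config-prop}, is that most ways to divide it into two parts are detected by a Lipschitz function. The comparison between arbitrary matchings and matchings that go in a fixed direction, which underlies our use of it, also occurs in Shor's work on bin packing \cite{Shor}.
\bigskip

We need the lower bound in the main theorem of \cite{AKT}.

\begin{thm}[Ajtai--Koml\'os--Tusn\'ady]\label{AKT-thm}
There is a constant $c_0>0$ such that, if $A_1,\ldots,A_m$ and $A_1',\ldots,A_m'$ are independent uniformly distributed points of $[0,1]^2$, the inequality
$$
\min_{\pi\in\mathfrak{S}_m}\ \sum_{i=1}^m\, \bigl|A_i-A'_{\pi(i)}\bigr| \;\geq\; c_0\sqrt{m\log m}
$$
holds with probability tending to $1$ as $m \to \infty$.
\end{thm}

By Kantorovich--Rubinstein duality (\cite{Villani}, Thm.~1.14), the minimum equals $\sum\psi(A_i')-\sum\psi(A_i)$ for some $1$-Lipschitz function $\psi$ on the square. We may take $\psi$ to vanish at the centre, and then $|\psi| \leq 1$.

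\begin{defi}\label{irregular-def}
Let $N$ be a positive even integer, put $I := \{1,\ldots,N\}$, and let $c = c(N)$ be the smallest even integer with $c \geq 4\sqrt N$. Suppose that points $(\xi_i,\eta_i) \in [0,1]^2$ are given for $i \in I$. For $S \subset I$ put $\eps_i := 1$ if $i \in S$ and $\eps_i := -1$ otherwise. We call $S$ \emph{irregular} if
\begin{enumerate}
\item[(a)] $\bigl|\sum\eps_i\bigr| \leq c$;
\item[(b)] $\bigl|\sum\eps_i(\eta_i-\frac12)\bigr| \leq c$;
\item[(c)] there is a $1$-Lipschitz function $\psi\colon [0,1]^2 \to [-1,1]$ with $\sum\eps_i\,\psi(\xi_i,\eta_i) < -16c$.
\end{enumerate}
\end{defi}

\begin{prop}\label{config-prop}
For every sufficiently large even $N$ there are points $(\xi_i,\eta_i)$, with $\xi_1<\cdots<\xi_N$ and with distinct $\eta_i$, for which at least $\frac78\cdot 2^N$ subsets of $I$ are irregular.
\end{prop}

\begin{proof}
Choose the points and the signs independently and uniformly at random. By Chebyshev's inequality, (a) fails with probability at most $1/16$, and (b) fails with probability at most $1/192$.

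Condition on signs that satisfy (a), and let $m \geq (N-c)/2$ be the smaller of $\#S$ and $\#(I\setminus S)$. Apply Thm.~\ref{AKT-thm} to the first $m$ points indexed by $S$ and the first $m$ points indexed by $I\setminus S$. At most $c$ points are left over. So with probability tending to $1$, uniformly in the signs, there is a $\psi$ with
$$
\sum\eps_i\,\psi(\xi_i,\eta_i) \;\leq\; c-c_0\sqrt{m\log m}\, .
$$
For large $N$ this is less than $-16c$.

Thus for large $N$ the set $S$ is irregular with probability greater than $7/8$. Almost surely all coordinates are distinct. By Fubini's theorem some configuration with distinct coordinates has at least $\frac78\cdot 2^N$ irregular subsets, and it remains to number its points from left to right.
\end{proof}

\section{The product of elliptic curves attached to a configuration}

From now on we fix an integer $q \geq 2$, and an integer $N$ and a configuration as in Prop.~\ref{config-prop}. We define the variety $X$ and the classes $v_S$. The result of the section is Thm.~\ref{vanishing-thm}: for irregular $S$, the class $v_S$ annihilates $\Lef(X)$ modulo $q$.
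\bigskip

\subsection{}\label{construction}
Let $r$ be the permutation of $I$ such that $\eta_i$ is the $r(i)$th smallest of $\eta_1,\ldots,\eta_N$. Let $J = J_0\sqcup J_1\sqcup J_2$ be a set disjoint from $I$, with $\#J_b = c$ for $b=0,1,2$. Choose a basis $\sigma,\sigma'$ of $H^1(E,\Z)$.

The construction depends on two integers $M \geq N$ and $M' \geq 0$. Put $t := q^M$, and define linear forms on $V$ by
\begin{alignat*}{3}
y_i &:= \sigma+t^{Mi}\sigma'\, ,&\qquad z_i &:= t^{M-r(i)}\cdot t^{Mi}\sigma' &\qquad&\text{for $i \in I$,}\\
y_j &:= \sigma+b\,\sigma'\, ,& z_j &:= q^{M'}\sigma' &&\text{for $j \in J_b$.}
\end{alignat*}
For $i \in I\cup J$ let $L_i \subset V$ be the lattice whose dual has basis $y_i,z_i$, and let $E_i := V_\R/L_i$. Then $E_i$ is the quotient of $E$ by a cyclic subgroup whose order is a power of $q$. We set
$$
X = X(M,M') := \prod_{i\in I\cup J}E_i\, .
$$
For $S \subset I$ let $v_S \in H^{N+3c}(X,\Z)$ be the product, taken in a fixed order of $I \cup J$, of the classes $z_i \in H^1(E_i,\Z)$ for $i \in S$ and the classes $y_i \in H^1(E_i,\Z)$ for $i \in (I\cup J)\setminus S$.

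\begin{thm}\label{vanishing-thm}
If $M$ is sufficiently large then for all $M'$, all irregular $S \subset I$ and all $\alpha \in \Lef(X)$ we have
$$
\int_X\alpha\wedge v_S \equiv 0 \pmod q\, .
$$
\end{thm}

\begin{proof}
Assume the contrary. We shall construct a subspace that violates Prop.~\ref{transport-prop}.
\medskip

\noindent
\emph{Step 1.} There is an irregular $S$ such that for infinitely many $M$ the congruence fails for some $M'$ and $\alpha$. For each such $M$ apply Prop.~\ref{subspace-prop} to $v_S$. After passing to an infinite subset we may assume that the prime $p$, and hence the field $F$, does not depend on $M$. For each $M$ we normalize the absolute value of $F$ by $|t| = 1/2$. Then $|q|^{-1} = 2^{1/M}$.

Put $\Sigma := I\times\{1,2\}$, with columns $C_j := \{j\}\times\{1,2\}$ and with $r(i,\delta) := r(i)$. Further put
$$
T_0 := (I\setminus S)\times\{1,2\}\qquad\text{and}\qquad T_1 := S\times\{1,2\}\, .
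$$
Condition (a) of Def.~\ref{irregular-def} gives $\#T_0 \leq N+c$. Let $W_M$ be the intersection of $F^\Sigma$ with the subspace provided by Prop.~\ref{subspace-prop}. We may assume that $k := \dim(W_M)$ is independent of $M$. We have
$$
k \geq (N+3c)-6c = N-3c\, .
$$

Let $a$ be the automorphism of $F^\Sigma$ that multiplies the coordinates in $C_j$ by $t^{Mj}$. An element $x \in V\otimes W_M$ corresponds to a pair $w := \sigma(x) \in W_M$ and $u := a\,\sigma'(x) \in aW_M$, and all pairs occur. The $y$-coordinates of $x$ form the vector $w+u$, and its $z$-coordinates are the $t^{M-r(i)}u_{i,\delta}$. With the norms of \ref{norms}, inequality \eqref{quasi-isom} therefore gives
\begin{equation}\label{wu-ineq}
\max\bigl\{\|w+u\|_0,\ 2^{-M}\|u\|_1\bigr\} \;\leq\; 2^{1/M}\cdot\max\bigl\{\|(w+u)_{T_0}\|_0,\ 2^{-M}\|u_{T_1}\|_1\bigr\}\, .
\end{equation}
Taking $u=0$ we get
\begin{equation}\label{w-ineq}
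\|w\|_0 \leq 2^{1/M}\,\|w_{T_0}\|_0 \qquad\text{for $w \in W_M$.}
\end{equation}

Let $P^{(M)}$ be the space of those $u \in aW_M$ for which there is a $w \in W_M$ with $(w+u)_{T_0} = 0$. By \eqref{w-ineq} this $w$ is unique, so $\dim(P^{(M)}) \geq 2k-\#T_0$. For such a pair $(w,u)$, inequality \eqref{wu-ineq} and the bound $\|u\|_1 \leq 2^N\|u\|_0$ give
\begin{equation}\label{u-ineq}
\|u\|_1 \leq 2^{1/M}\,\|u_{T_1}\|_1 \qquad\text{and}\qquad \|w+u\|_0 \leq 2^{N+1-M}\,\|u\|_0\, .
\end{equation}

\noindent
\emph{Step 2.} We let $M$ tend to infinity by the usual ultralimit construction. Choose a non-principal ultrafilter on our set of integers $M$; limits and the words ``almost all'' refer to this ultrafilter. Let $K$ be the ring of sequences $(x_M)$ in $F$ with $|x_M|$ bounded, modulo the sequences with $\lim|x_M| = 0$. Here each term is measured with its own normalization. Then $K$ is a field with the non-archimedean absolute value $\lim|x_M|$, and the sequence $t$ defines an element of absolute value $1/2$.

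A sequence of $d$-dimensional subspaces of $F^\Sigma$ has a limit in $K^\Sigma$, consisting of the classes of bounded sequences of vectors in these subspaces. This limit has dimension $d$. Indeed, each subspace has a basis whose matrix has entries of absolute value at most $1$ and contains an identity matrix of size $d$, and the position of the latter is the same for almost all $M$.

Let $U$, $U'$ and $P$ be the limits of $W_M$, $aW_M$ and $P^{(M)}$, respectively. Clearly $P \subset U'$, and the second inequality in \eqref{u-ineq} shows that $P \subset U$. Since $2^{1/M}$ tends to $1$, it follows from \eqref{w-ineq} and \eqref{u-ineq} that $P$ satisfies \eqref{norming}. Moreover,
\begin{equation}\label{dim-P}
\dim(P) \geq 2k-\#T_0 \geq N-7c \qquad\text{and}\qquad k-\dim(P) \leq \#T_0-k \leq 4c\, .
\end{equation}

\noindent
\emph{Step 3.} We show that $P$ has width at most $4c$. Fix $j$, write $A := \Sigma_j$, and let $d := \dim(\pr_A U)$. Choose $d$ vectors in $U$ whose projections to $K^A$ are independent, and represent them by bounded sequences of vectors in $W_M$. Some $d\times d$ minor with columns in $A$ stays bounded away from zero for almost all $M$. Hence there is a $\gamma>0$ such that, for almost all $M$, these vectors span a $d$-dimensional subspace $W_M' \subset W_M$ on which $\|w_A\|_0 \geq \gamma\,\|w\|_0$.

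The entries of $a$ have absolute value at least $2^{-Mj}$ on $A$, and at most $2^{-M(j+1)}$ outside $A$. So for $w \in W_M'$ we have
$$
\bigl\|(aw)_{\Sigma\setminus A}\bigr\|_0 \;\leq\; 2^{-M}\gamma^{-1}\,\bigl\|(aw)_A\bigr\|_0\, .
$$
The limit of the $aW_M'$ is therefore a $d$-dimensional subspace of $U'\cap K^A$. Since $P \subset U\cap U'$ and $\dim(U') = k$, we obtain
$$
\dim(\pr_A P) \;\leq\; d \;\leq\; \dim(U'\cap K^A) \;\leq\; \dim(P\cap K^A)+k-\dim(P)\, .
$$
The claim now follows from \eqref{dim-P}.
\medskip

\noindent
\emph{Step 4.} Let $\psi$ be as in condition (c) of Def.~\ref{irregular-def}, and put
$$
f(\xi,\eta) := \frac{1+\eta+\psi(\xi,\eta)}{3}\, .
$$
This function has values in $[0,1]$, is nondecreasing in $\eta$, and is $\frac13$-Lipschitz in $\xi$. We apply Prop.~\ref{transport-prop} with $\ell = 4c$ and $\phi_j(h) := f(\xi_j,\eta_{r^{-1}(h)})$. As $\sum_j(\xi_{j+1}-\xi_j) \leq 1$, the right-hand side of the inequality in that proposition is at least
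$$
N-7c-\tfrac83\,c \;>\; N-10c\, .
$$
On the other hand, each index $i \in I$ occurs twice in $\Sigma$. By conditions (b) and (c) the left-hand side is
$$
N+2\sum_{i\in I}\eps_i\bigl(f(\xi_i,\eta_i)-\tfrac12\bigr) = N+\tfrac23\sum_{i\in I}\eps_i\bigl(\eta_i-\tfrac12+\psi(\xi_i,\eta_i)\bigr) < N+\tfrac23\,(c-16c) = N-10c\, .
$$
This is a contradiction.
\end{proof}

\section{Hodge classes that are not integral Lefschetz classes}

It remains to find Hodge classes that pair nontrivially with the $v_S$. They come from a dimension count, which works for every choice of the lattices indexed by $I$. The factors indexed by $J$ serve to turn a vector in a small representation of $\SL(V)$ into an invariant.
\bigskip

Let $G \subset V^{\otimes I}$ be the sum of all subrepresentations that are isomorphic to $\Sym^m(V)$ with $m \leq c$. As $N$ is even, only even $m$ occur.

\begin{lem}\label{spin-lem}
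\textup{(i)} We have $\dim(G) \geq \frac{13}{16}\cdot 2^N$.

\textup{(ii)} For every $g \in G$ there is an $\SL(V)$-invariant element $\tilde g \in V^{\otimes I}\otimes V^{\otimes J}$ whose contraction with $y_J := \bigotimes_{j\in J}y_j$ equals $g$.
\end{lem}

\begin{proof}
(i) Normalize the Casimir operator of $\mathfrak{sl}(V)$ so that it acts on $\Sym^m(V)$ as $m(m+2)$. Its trace on $V^{\otimes I}$ is $3N\cdot 2^N$, because the terms that involve two different factors have trace zero. Its eigenvalues are nonnegative, and on $V^{\otimes I}/G$ they exceed $c^2 \geq 16N$. Hence $G$ has codimension at most $\frac{3}{16}\cdot 2^N$.

(ii) The three forms $\sigma_b := \sigma+b\,\sigma'$, for $b=0,1,2$, are pairwise independent. By linearity we may assume that $g = \iota(\sigma_0^s\,\sigma_1^{m-s})$, where $m \leq c$ is even, $0 \leq s \leq m$, and $\iota\colon \Sym^m(V^\vee) \to V^{\otimes I}$ is equivariant.

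Set aside $s$ elements of $J_0$ and $m-s$ elements of $J_1$. The three groups then have $c-s$, $c-m+s$ and $c$ elements left. These numbers have an even sum, and each is at most the sum of the other two. So the remaining elements can be divided into pairs whose members belong to different groups.

Define an equivariant map $(V^\vee)^{\otimes J} \to \Sym^m(V^\vee)$ by multiplying the factors that were set aside and applying a symplectic form to each pair. It sends $y_J$ to a nonzero multiple of $\sigma_0^s\,\sigma_1^{m-s}$. Its composition with $\iota$ is an invariant element of $V^{\otimes I}\otimes V^{\otimes J}$, and we take for $\tilde g$ a suitable multiple.
\end{proof}

\begin{thm}\label{main-thm}
There is an integer $n_0$, independent of $E$ and $q$, such that for every $n \geq n_0$ there is a product $Y$ of $n$ elliptic curves, each a quotient of $E$ by a cyclic subgroup of order a power of $q$, for which $\Hdg(Y)/\Lef(Y)$ surjects onto $(\Z/q\Z)^\rho$ with $\rho \geq 2^{\,n-13\sqrt n}$.
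\end{thm}

\begin{proof}
Let $N$ be the largest even integer with $N+3c(N) \leq n$. Since $c(N)<4\sqrt N+2$, we have $N>n-12\sqrt n-8$. Choose $n_0$ such that for $n \geq n_0$ we have $N-1 \geq n-13\sqrt n$ and Prop.~\ref{config-prop} applies to $N$. Take a configuration as in that proposition, and let $\calS$ be the set of its irregular subsets. Fix $M$ as in Thm.~\ref{vanishing-thm}. This fixes the lattices $L_i$ for $i \in I$.

For $g \in V^{\otimes I}$ and $S \subset I$, let $g_S$ be the contraction of $g$ with the forms $z_i$ for $i \in S$ and $y_i$ for $i \in I\setminus S$. The coordinates $g_S$ identify $\bigotimes_{i\in I}L_i$ with $\Z^{2^N}$. Let $\Gamma$ be the group of all $g \in G\cap\bigotimes_{i\in I}L_i$ such that $g_S = 0$ for $S \notin \calS$. It is a direct summand of $\Z^{\calS}$, and by Lemma~\ref{spin-lem}(i) its rank $\rho$ satisfies
$$
\rho \;\geq\; \bigl(\tfrac{13}{16}-\tfrac18\bigr)\cdot 2^N \;\geq\; 2^{N-1}\, .
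$$

Choose a basis of $\Gamma$, and for each basis element $g$ choose $\tilde g$ as in Lemma~\ref{spin-lem}(ii). These choices do not involve $M'$. Consider the coordinates of $\tilde g$ with respect to the forms $y_i,z_i$ for $i \in I\cup J$. Those that use $y_j$ for all $j \in J$ are the integers $g_S$. Each of the others is a rational number independent of $M'$, multiplied by a positive power of $q^{M'}$. So if $M'$ is large, all coordinates of all the $\tilde g$ have denominators prime to $q$.

Fix such an $M'$, and let $X = X(M,M')$. There is an integer $d$ prime to $q$ such that every $d\tilde g$ lies in the K\"unneth summand $\bigotimes_{i\in I\cup J}L_i$ of $H_{N+3c}(X,\Z)$. Being invariant under $\SL(V)$, it is Poincar\'e dual to a class $\alpha_g \in \Hdg(X)$. Up to a sign that is independent of $S$, we have $\int_X\alpha_g\wedge v_S = d\cdot g_S$.

Choose a retraction $\Z^{\calS} \to \Gamma$, and consider the composition
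$$
\Hdg(X) \longrightarrow \Z^{\calS} \longrightarrow \Gamma \longrightarrow \Gamma/q\Gamma \cong (\Z/q\Z)^\rho\, ,
$$
in which the first map is $\alpha \mapsto \bigl(\int_X\alpha\wedge v_S\bigr)_{S\in\calS}$. It sends $\alpha_g$ to $\pm d\cdot g$, so it is surjective. By Thm.~\ref{vanishing-thm} it is zero on $\Lef(X)$.

Finally put $Y := X\times E^{n-N-3c}$. Restriction to $X\times\{0\}$ maps $\Hdg(Y)$ onto $\Hdg(X)$ and maps $\Lef(Y)$ into $\Lef(X)$. This gives the required surjection.
\end{proof}

In view of Remark~\ref{Lef-rem}, the theorem has the following consequence.

\begin{cor}
Let $n \geq n_0$, and let $d$ be a positive integer. Then there is a product $Y$ of $n$ elliptic curves isogenous to $E$, and a class $\alpha \in \Hdg(Y)$, such that $d\alpha$ does not lie in the ring generated by the classes of abelian subvarieties, the classes of divisors and of curves, and the components of the Chern characters of semi-homogeneous vector bundles on $Y$.
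\end{cor}

\begin{proof}
Apply Thm.~\ref{main-thm} with any $q$ that does not divide $d$.
\end{proof}

\begin{rem}
The integer $n_0$ depends only on the constants in Thm.~\ref{AKT-thm}. It is very large, since $\sqrt{\log N}$ has to overcome a fixed constant. The proof gives no bound for the degrees of the isogenies, and we do not know the smallest dimension in which $\Hdg(Y) \neq \Lef(Y)$ for a product of elliptic curves $Y$.
\end{rem}

\end{document}
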